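\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\FF}{\mathbf F}
\renewcommand{\AA}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Compactifying reductive group schemes without isotriviality}
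\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a semilocal ring $R$, not assumed isotrivial. We show that $G$ is a fiberwise dense open subscheme of a projective $R$-scheme, provided that no fiber of $G$ is a torus or that $-1$ is a sum of squares in $R$. Under the same condition, a $G$-torsor has such a compactification exactly when it is isotrivial. The translation action cannot extend in general. We also give a torus over a non-separated curve that has no projective compactification, equivariant or not.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{compactification} of an $S$-scheme $U$ will mean a projective, finitely presented $S$-scheme containing $U$ as a fiberwise dense open subscheme. A reductive group is \emph{isotrivial} if it splits over a finite \'etale cover of $S$, and a torsor is isotrivial if it becomes trivial over such a cover. Non-isotrivial tori already exist over the local ring of a node \cite[X, 1.6]{sga3}.

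\v{C}esnavi\v{c}ius conjectured that isotrivial reductive groups have equivariant compactifications, and proved this for tori \cite[Conjecture 6.2.3, Theorem 6.3.1]{ces}. Li \cite{li} treated adjoint groups, and Nath settled the conjecture:

\begin{theorem}[{\cite[Theorem 1.2]{nath}}]\label{thm:nath}
An isotrivial reductive group $G$ over a scheme has a smooth $G\times G$-equivariant compactification.
\end{theorem}

Bruneaux and Scavia \cite[\S6]{bs} assume only that the radical of $G$ is isotrivial, and embed every $G$-torsor in a smooth proper algebraic space. Some such assumption is needed if the action is to extend, by \cite[Theorem 1.4]{nath}. This remains so over local rings (Example \ref{ex:node}). None of these results compactifies a group with non-isotrivial radical. We show that, locally on the base, isotriviality is not needed for the compactification itself.

\begin{theorem}\label{thm:main}
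Let $G$ be a reductive group over a semilocal ring $R$. Assume one of the following:
\begin{itemize}
\item[(a)] no fiber of $G$ is a torus;
\item[(b)] $-1$ is a sum of squares in $R$.
\end{itemize}
Then $G$ has a compactification. More generally, a $G$-torsor has a compactification if and only if it is isotrivial.
\end{theorem}

Case (b) covers all reductive groups over semilocal algebras over $\FF_p$, $\ZZ_p$, $\ZZ[i]$ or $\mathbf C$. Every semilocal ring satisfies (b) after a quadratic \'etale extension: adjoin a root of $w^2+w+c$, where $c\ge1$ is an integer divisible by all the nonzero residue characteristics. Semilocal rings are also the setting in which compactifications are applied in \cite[\S6.2]{ces}.

A projective closure of an affine $R$-scheme usually has unwanted components in its fibers. Levine \cite{levine}, Kai \cite{kai} and Deshmukh--Hogadi--Kulkarni--Yadav \cite{dhky} avoid them by working locally on the scheme to be compactified, which we may not do. We contract them instead. In relative dimension $n$, this requires $n$ functions whose zero locus is finite and surjective over $R$ (\S\ref{sec:criterion}). In case (a) such functions are easy to find. For tori they come from the following result.

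\begin{theorem}\label{thm:stci}
Let $A$ be a Noetherian algebra over a semilocal ring in which $-1$ is a sum of squares. Let $I\subset A$ be a local complete intersection ideal such that $I/I^2$ is free of rank $n\ge2$. If $[A/I]\in K_0(A)$ is torsion, then $V(I)$ is set-theoretically cut out by $n$ elements.
\end{theorem}

The proof starts from the patching construction of Boraty\'nski \cite{bor}. It also adapts an idea of Asok--Fasel--Hopkins \cite{afh}, who used Suslin's matrices to split $\SL_n$ rationally over fields that are not formally real. The theorem applies to the identity section of any torus, ultimately because of Sullivan's vanishing theorem for Euler classes \cite{sullivan}.

Finally, some restriction on the base is necessary.

\begin{theorem}\label{thm:counter}
Over any algebraically closed field there are a non-separated curve $S$ and a Zariski locally split $S$-torus $T$ such that neither $T$ nor $T\times\SL_2$ has a compactification.
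\end{theorem}

\begin{remark}
Unlike Theorem \ref{thm:nath}, Theorem \ref{thm:main} does not assert that the compactification is smooth, or even flat. We also leave open the case of tori when (b) fails, and the case of general affine bases.
\end{remark}

\section{A criterion for compactifiability}\label{sec:criterion}

In this section $S=\Spec R$ is Noetherian. We use the following consequence of Chevalley's semicontinuity theorem \cite[IV, 13.1.3]{ega}.
\begin{itemize}
\item[$(*)$] If a finite type $S$-scheme $X$ has a dense open subscheme whose fibers have pure dimension $n$, then every irreducible component of every fiber of $X$ has dimension at least $n$.
\end{itemize}

\begin{lemma}\label{lem:finite}
Let $U'\to U$ be a finite morphism of finite type $S$-schemes whose fibers have pure dimension $n$. If $U$ has a compactification $X$, then $U'$ has one.
\end{lemma}

\begin{proof}
By Zariski's main theorem, $U'$ is a dense open subscheme of some $X'$ finite over $X$. It is closed in the preimage of $U$, hence equal to it. So the fibers of $X'\setminus U'$ have dimension less than $n$. Now apply $(*)$.
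\end{proof}

\subsection{Contraction}
Let $U$ be smooth and affine over $S$, of relative dimension $n\ge2$. Let $s\colon U\to\AA^n_S$ be a morphism whose zero scheme $P$ is finite over $S$. Then $s_1,\dots,s_n$ is a regular sequence along $P$. We call $s$ \emph{good} at a geometric point $z$ of $S$ if every closed irreducible curve in $U_z$ that $s$ maps into a line through the origin meets $P$. For instance, $s$ is good at $z$ if $s_z$ is finite.

The next proof is a form of the Zariski--Fujita theorem \cite{fujita}. It is modeled on the contraction of relative curves in \cite[\S6.7]{blr}.

\begin{proposition}\label{prop:contract}
If $s$ is good at every geometric point, then $U$ has a compactification.
\end{proposition}

\begin{proof}
Let $X_0$ be a projective closure of $U$. Let $X'\subset X_0\times\PP^{n-1}$ be the schematic closure of the graph of $(s_1:\dots:s_n)\colon U\setminus P\to\PP^{n-1}$, and let $\pi\colon X'\to\PP^{n-1}_S$ be the projection. Over $U$, the scheme $X'$ is the blowup along $P$. The exceptional divisor $D=\PP^{n-1}_P$ is proper over $S$, so it is a Cartier divisor on all of $X'$. It is finite over $\PP^{n-1}_S$, and $\OO(D)|_D=\OO_D(-1)$.

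Put $\mathcal F_j=\pi_*\OO(jD)$. Since $\pi|_D$ is finite, the maps $R^1\pi_*\OO((j-1)D)\to R^1\pi_*\OO(jD)$ are surjective. By coherence they are bijective for all $j$ greater than some $j_0\ge0$. For such $j$ we get exact sequences
\[0\to\mathcal F_{j-1}\to\mathcal F_j\to\pi_*\OO_D(-j)\to0.\]
Choose $m>j_0$ with $H^1(\mathcal F_{j_0}(m))=0$. As $H^1(\OO_D(m-j))=0$ for $j\le m$, induction gives $H^1(\mathcal F_{m-1}(m))=0$. Hence $1\in H^0(\OO_D)$ lifts to a section $s_0$ of $L^m$, where $L=\pi^*\OO(1)\otimes\OO(D)$. Over $U$ the bundle $L$ is trivial, and the homogeneous coordinates give global sections of $L$ that restrict to $s_1,\dots,s_n$.

Glue $U$ and $X'\setminus D$ along $U\setminus P$. The resulting scheme $X$ is proper over $X_0$, as one checks over $U$ and over $X_0\setminus P$. Blowing up a regular sequence does not change the ring of functions, so $L$ and these sections descend to $X$. We obtain a morphism
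\[\phi=(s_0:s_1^m:\dots:s_n^m)\colon X\to\PP^n_S.\]
The preimage of $o=(1:0:\dots:0)$ has support $P$. An irreducible curve in $U_z$ contracted by $\phi$ would therefore miss $P$, and $s$ would map it into a line through the origin. So $\phi|_U$ is quasi-finite.

Let $X\to Y\to\PP^n_S$ be the Stein factorization. By \cite[III, 4.4.1]{ega}, $U\to Y$ is an open immersion, and its image is dense. By $(*)$, each irreducible component of $Y_z$ surjects onto $\PP^n_z$. It thus contains a point over $o$, and this point lies in $P\subset U$. So $Y$ is a compactification of $U$.
\end{proof}

\subsection{A Bertini theorem}
For the rest of this section, $R$ is a semilocalization of a finitely generated $\ZZ$-algebra. Let $J\subset R$ be the intersection of the maximal ideals with finite residue field, so that $J=R$ if there are none. Let $U=\Spec A$ be smooth over $S$, with geometrically integral fibers of dimension $n$.

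\begin{proposition}\label{prop:criterion}
Let $n\ge2$, and let $s\colon U\to\AA^n_S$ have zero scheme $P$ finite and surjective over $S$. Assume that $s_z$ is finite for $z\in V(J)$. Then $gs$ is everywhere good for some $g\in\SL_n(A)$. In particular, $U$ has a compactification.
\end{proposition}

We estimate the bad locus by counting points on random slices, following Poonen--Slavov \cite{ps}. We then avoid it in the manner of \cite[\S2]{gll}.

\begin{proof}
Spread out $U$, $s$ and $P$ over an affine $S_0$ of finite type over $\ZZ$. We may keep $U$ smooth with geometrically integral fibers, and $P$ finite and surjective. Fix an even integer $k>2(\dim S_0+n-1)$, and consider the monomials of degree less than $k$ in a finite set of algebra generators. Their linear combinations take arbitrary values at any $k$ distinct rational points of a fiber.

A \emph{round} is the following pair of operations on a vector $s$:
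\[s_n\mapsto s_n+\sum_{i<n}a_is_i,\qquad\text{then}\qquad s_i\mapsto s_i+b_is_n\quad(i<n).\]
Here $a_i$ and $b_i$ are linear combinations of our monomials with indeterminate coefficients. Let $g_c$ be the composite of $n$ rounds with independent coefficients, collected in $c\in\AA^r$. Note that $g_0=1$.

For a line $v$ through the origin of $\AA^n_z$, let $C_{c,z,v}\subset U_z$ be its preimage under $g_cs$. It contains $P_z\neq\emptyset$, and all its components have dimension at least one. Let $B\subset\AA^r\times\PP^{n-1}_{S_0}$ be the constructible set where $C_{c,z,v}$ is not a geometrically irreducible curve. We claim that
\begin{equation}\label{eq:codim}
\dim B_{z,v}\le r-k/2\quad\text{for every closed point $(z,v)$ of $\PP^{n-1}_{S_0}$.}
\end{equation}

Let $\FF_q$ be a large extension of the residue field of $(z,v)$, and choose $c\in\FF_q^r$ uniformly at random. For $x\in(U_z\setminus P)(\FF_q)$, the events $x\in C_{c,z,v}$ are $k$-wise independent. In each round, whatever happened earlier, the first operation makes the last coordinate nonzero at $x$ with probability at least $1-1/q$. When it does, the second operation makes the direction of the vector uniform on an affine chart of $\PP^{n-1}(\FF_q)$. Later rounds apply independent random permutations of $\PP^{n-1}(\FF_q)$. So each event has probability at most $q^{1-n}+q^{-n}$.

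Let $N_c$ be the number of events that occur. By Lang--Weil, its mean is at most $q+o(q)$. In the expansion of its $k$th central moment, a term vanishes if some point appears in it exactly once. That moment is therefore $O(q^{k/2})$, and
\[\operatorname{Prob}(N_c\ge3q/2)=O(q^{-k/2}).\]

Now suppose that $B_{z,v}$ is nonempty, of dimension $b$. Over each of its geometric points, $C_{c,z,v}$ contains two distinct irreducible curves. Spread these out from a geometric generic point, enlarging the finite field if necessary. We get a geometrically integral variety of dimension $b$, quasi-finite over $B_{z,v}$, over which $C_{c,z,v}\setminus P$ contains two disjoint locally closed families of geometrically integral curves. By Lang--Weil, at least a constant times $q^b$ values of $c$ have $N_c\ge2q-O(\sqrt q)$. This proves \eqref{eq:codim}.

It follows that the closure of the image of $B$ in $\AA^r_{S_0}$ has dimension less than $r$. Let $Z_0$ be its restriction to $S\setminus V(J)$, and let $t_i$ be the coordinates on $\AA^r$. We choose $c_i\in J$ successively so that $t_i-c_i$ vanishes at no generic point of $Z_{i-1}$, and put $Z_i=Z_{i-1}\cap\{t_i=c_i\}$. To see that this is possible, note that a generic point over the prime $\mathfrak p$ excludes at most one coset of $J\cap\mathfrak p$. This subgroup has infinite index in $J$, because the quotient is a nonzero ideal of the infinite domain $R/\mathfrak p$. By B.~H.~Neumann's lemma, finitely many such cosets cannot cover $J$.

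At each step the dimension of the closure in $\AA^r_{S_0}$ drops, so $Z_r=\emptyset$. Thus, away from $V(J)$, every $C_{c,z,v}$ is an irreducible curve meeting $P$, and $g_cs$ is good. Over $V(J)$, the map $g_cs=s$ is finite. Proposition \ref{prop:contract} now applies.
\end{proof}

\subsection{Schemes with a section}

\begin{lemma}\label{lem:equations}
Let $n\ge1$ and $e\in U(S)$. There are $f\in A^n$ and $\eps\in JA$, with $\eps(1-\eps)\in(f)$, such that
\begin{itemize}
\item $P=V(f,\eps)$ has support $e$, and $[\OO_P]$ is a multiple of $[\OO_e]$ in $K_0(A)$;
\item $f_z\colon U_z\to\AA^n_z$ is finite for $z\in V(J)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z\in V(J)$, and let $\ol U_z$ be a projective closure of $U_z$. Over a finite field, a geometrically irreducible projective scheme of dimension at least two has geometrically irreducible hypersurface sections with density one \cite[Theorem 1.1]{cp}. Prescribing a $1$-jet at $e$ is a condition of positive density. So there are forms $F_2,\dots,F_n$, vanishing at $e$ with independent differentials, that cut out a geometrically irreducible curve $C\subset\ol U_z$.

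The line bundles of degree zero on $C_{\mathrm{red}}$ form a finite group. Hence some form $F_1$ vanishes on $C$ exactly at $e$, say to order $\nu$. The $F_i$ have no common zero at infinity, so they define a finite map $f_z\colon U_z\to\AA^n_z$ that vanishes only at $e$. Taking powers of $F_1$, we may use the same $\nu$ for all $z\in V(J)$. At the other closed points of $S$, choose local coordinates at $e$ and raise the first to the power $\nu$.

Let $I$ be the ideal of $e$. Lift $f_2,\dots,f_n$ from the closed fibers to $I$. Their zero scheme is a smooth relative curve along $e$. Put $I'=I^\nu+(f_2,\dots,f_n)$ and $P=V(I')$, so that $[\OO_P]=\nu[\OO_e]$. Lift $f_1$ to $I'$. By Nakayama's lemma, $f$ generates $I'$ near $e$. Thus $V(f)=P\sqcup P'$, where $P'$ misses the fibers over $V(J)$. Take $\eps\in I'\cap JA$ equal to $1$ on $P'$.
\end{proof}

With one more variable, the component $P'$ can be removed by a device of Mohan Kumar \cite{mk}.

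\begin{corollary}\label{cor:cylinder}
If $U$ has a section, then $U\times\AA^m$ has a compactification for every $m\ge1$.
\end{corollary}

\begin{proof}
We may assume that $m=1$ and $n\ge1$. Let $y$ be the coordinate on $\AA^1$, and put $s=(f,\ \eps+(1-\eps)y)$. Its zero scheme is $P\times\{0\}$. Over $z\in V(J)$ it is the finite map $(f_z,y)$. Apply Proposition \ref{prop:criterion}.
\end{proof}

\section{Set-theoretic complete intersections}\label{sec:stci}

Fix a semilocal domain $\Lambda$, essentially smooth over $\ZZ$, in which $-1$ is a sum of squares. Every nonzero semilocal ring $R$ satisfying (b) is an algebra over such a $\Lambda$. Indeed, $R$ receives a map from
\[\textstyle\ZZ[w,a_1,\dots,a_r]/(w^2+w+1+\sum a_j^2)\]
with $w\mapsto0$. Localize at the preimages of the maximal ideals. Then $2w+1$ is a unit, with square $-3-4\sum a_j^2$.

We work with motivic spaces over $\Lambda$ \cite{mv}, and write $[-,-]_*$ for pointed homotopy classes. Let $W_n=\AA^n\setminus0$, pointed at the basis vector $e_1$. Let $Q_{2n-1}=\{\sum v_iw_i=1\}$. It is an affine bundle over $W_n$, and we identify the two up to homotopy. Put
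\[\psi_N(v_1,\dots,v_n)=(v_1^N,v_2,\dots,v_n).\]
A matrix over a ring $A$ is \emph{isotopic to $1$} if it equals $\theta(1)$ for some $\theta\in\SL_n(A[\lambda])$ with $\theta(0)=1$. We use the following known facts, for $n\ge2$.

\begin{itemize}
\item[(F1)] There is a morphism $\beta\colon Q_{2n-1}\to\SL_n$ with first column $\psi_{n!}(v)$ \cite[Theorem 2]{suslin}. Multiplying on the right by a constant, we assume that $\beta=1$ at the base point $(e_1,e_1)$.
\item[(F2)] Let $X$ be smooth and affine over $\Lambda$. Every homotopy class $X\to W_n$ contains a morphism, and homotopic morphisms are joined by a chain of morphisms $X\times\AA^1\to W_n$ \cite[Theorem 4.2.1]{ahw2}. Vector bundles on $X\times\AA^1$ are extended from $X$, by Lindel--Popescu (see \cite[\S5.2]{ahw1}). Applying this to complements of unimodular vectors shows that homotopic morphisms differ by a matrix isotopic to $1$.
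\item[(F3)] Over a perfect field, $[W_2,W_2]_*$ is the Grothendieck--Witt ring, and $\psi_2$ corresponds to $1+\langle-1\rangle$ \cite[\S\S6.3, 7.3]{morel}.
\item[(F4)] Smooth schemes of finite type are compact objects. Homotopy classes of maps between them commute with filtered colimits of base rings. A pointed motivic space that is contractible over a closed subscheme of the base and over its complement is contractible. See \cite[\S3, Theorem 2.21]{mv} and \cite[Appendix C]{hoyois}.
\item[(F5)] Let $\eps\in A$. A matrix over $A_{\eps(1-\eps)}$ that is isotopic to $1$ equals $\theta_0^{-1}\theta_1$, with $\theta_0\in\SL_n(A_\eps)$, $\theta_1\in\SL_n(A_{1-\eps})$ and $\theta_1\equiv1\bmod\eps$. This is Quillen's splitting \cite[Lemma 1 and proof of Theorem 1]{quillen}, in which $\theta_1$ is obtained by evaluating the isotopy at a multiple of a high power of $\eps$.
\end{itemize}

\subsection{Power maps}

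\begin{lemma}\label{lem:add}
Let $\mu\colon W_n\times W_n\to W_n$ be a pointed map of motivic spaces whose restrictions to the two axes are $\psi_j$ and the identity. If $b$ is even, then $\mu\circ(\psi_a,\psi_b)=\psi_{ja+b}$ in $[W_n,W_n]_*$.
\end{lemma}

\begin{proof}
Point $\PP^1$ at $\infty$. The standard equivalence $W_n\simeq\PP^1\wedge W_{n-1}$ identifies $\psi_N$ with $t^N\wedge\mathrm{id}$. By excision, the collapse map
\[c\colon\PP^1\to\PP^1/(\PP^1\setminus\{0,1\})\simeq\PP^1\vee\PP^1\]
has both components equal to the identity. Monic polynomials of the same degree define pointed homotopic maps. So $t^{a+b}$ is homotopic to $t^a(t-1)^b$, which factors through $c$ when viewed as a map to $\PP^1/(\PP^1\setminus0)\simeq\PP^1$.

Near $0$, the homotopy $t^a(\lambda t-1)^b$ joins this polynomial to $t^a$, since $b$ is even. Near $1$, the homotopy $(1+\lambda(t-1))^a(t-1)^b$ joins it to $(t-1)^b$. Thus, for every $a$, the map $t^{a+b}$ is homotopic to $c$ followed by $t^a$ on the first summand and $t^b$ on the second. The diagonal of $W_n$ factors up to homotopy through $c\wedge\mathrm{id}$, and the lemma follows.
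\end{proof}

Fix $n\ge2$, put $d=n!$, and define
\[\Y=\operatorname{colim}\bigl(W_n\xrightarrow{\psi_d}W_n\xrightarrow{\psi_{2d}}W_n\xrightarrow{\psi_{3d}}\cdots\bigr).\]

\begin{lemma}\label{lem:rational}
For every compact pointed motivic space $K$, the group $[S^1\wedge K,\Y]_*$ is a $\QQ$-vector space.
\end{lemma}

\begin{proof}
Let $\Pi=[S^1\wedge K,W_n]_*$. The map $\mu(u,v)=\beta(u)v$ induces a homomorphism $\Pi\times\Pi\to\Pi$, namely $(x,y)\mapsto\psi_d(x)y$. So $\psi_d(\Pi)$ is central. Lemma \ref{lem:add} gives $\psi_{jd}(x)=\psi_d(x)^j$ by induction on $j$. If $k$ divides $j$, this map kills the $k$-torsion and takes values in $k$th powers. The colimit is therefore abelian and uniquely divisible.
\end{proof}

Call a map a \emph{$\Y$-equivalence} if it induces an equivalence on the internal mapping spaces $\Hom(-,\Y)$. Such maps are stable under homotopy colimits and under products with any motivic space.

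\begin{lemma}\label{lem:equiv}
For even $N$, the map $\psi_N\colon W_2\to W_2$ is a $\Y$-equivalence.
\end{lemma}

\begin{proof}
The space $W_2\simeq\SL_2\simeq S^1\wedge\Gm^{\wedge2}$ is both a group and a suspension. The two structures give the same abelian group law on $[W_2,W_2]_*$, and $\psi_N=(N/2)\psi_2$ by Lemma \ref{lem:add}.

We claim that $\xi=2-\psi_2$ is nilpotent under composition. Over a perfect field, (F3) gives $\xi=1-\langle-1\rangle$, so $\xi^{r+1}=2^r\xi$. This vanishes for large $r$ if $-1$ is a sum of squares. The claim thus holds over each $\FF_p$ and over the residue fields of $\Lambda$ of characteristic zero, hence over all residue fields of $\Lambda$. By (F4) and Noetherian induction, it holds over each stratum of a finite stratification of $\Spec\Lambda$. By (F4) again, the mapping telescope of $\xi$ is contractible over $\Lambda$. As $W_2$ is compact, the claim follows.

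Let $K$ be compact and pointed. Since $\psi_2$ is a suspension, precomposition with it is additive on the $\QQ$-vector space $[W_2\wedge K,\Y]_*$. So $\psi_N^*=(N/2)(2-\xi^*)$ is bijective there. Hence $\psi_N$ induces an equivalence on the pointed mapping space, which is the fiber of the evaluation map $\Hom(W_2,\Y)\to\Y$. This suffices because $\Y$, being a colimit of suspensions, is connected.
\end{proof}

\subsection{Comparison with $K_1$}

\begin{proposition}\label{prop:retract}
For each $m\ge n$ there are $N\ge1$ and a morphism $\rho\colon\SL_m\to W_n$ whose restriction to $\SL_n$ is homotopic to $g\mapsto\psi_N(ge_1)$.
\end{proposition}

\begin{proof}
By compactness and (F2), it suffices to show that for $m\ge3$ every map $\SL_{m-1}\to\Y$ extends to $\SL_m$ up to homotopy.

The last column makes $\SL_m$ a torsor over $W_m$ under the stabilizer $H$ of $e_m$, and $H\simeq\SL_{m-1}$. Let $\mathcal E$ be its pullback along $\psi=\psi_{m!}$. We show that $\mathcal E\to\SL_m$ is a $\Y$-equivalence. Cover $W_m$ by $O=W_2\times\AA^{m-2}$ and the sets $O_j=\{v_j\ne0\}$ for $j\ge3$. Each is its own preimage under $\psi$, so it is enough to argue over each finite intersection.

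If some $O_j$ occurs in the intersection, the torsor is trivial there. The map is then the product of an identity map with $\psi$ acting on $\AA^1$ or on $W_2$, so it is a $\Y$-equivalence by Lemma \ref{lem:equiv}. Over $O$, the torsor becomes trivial on $Q_3\times\AA^{m-2}$. Hence a single $O$-scheme is an affine bundle over both the torsor and $O\times H$. This persists after pullback along $\psi$, so we may again replace the torsor by the trivial one.

By (F1) there is $\beta'\colon Q_{2m-1}\to\SL_m$ with last column $\psi(v)$. We normalize it to equal $1$ at a point $x_0$ over $e_m$. It trivializes $\mathcal E$ over $Q_{2m-1}$, so
\[Q_{2m-1}\times\SL_{m-1}\to\SL_m,\qquad(x,g)\mapsto\beta'(x)g\]
is a $\Y$-equivalence. Given a map $\SL_{m-1}\to\Y$, compose it with the second projection and factor the result through $\SL_m$. Restricting to $x=x_0$ shows that this is an extension.
\end{proof}

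\begin{remark}
Proposition \ref{prop:retract} fails over $\RR$ for $(n,m)=(2,3)$. On complex points $\rho$ would be nonzero on $H^3(-,\QQ)$, and would remain so on $\mathrm{SO}(3)$. But it would map $\mathrm{SO}(3)$ into $\RR^2\setminus0$. This is why our method needs (b).
\end{remark}

Let $X$ be smooth and affine over $\Lambda$. A morphism $u\colon X\to W_n$ lifts to $Q_{2n-1}$, and composing with $\beta$ gives a class $\kappa(u)\in K_1(X)$. Since $X$ is regular, $\kappa(u)$ depends only on the homotopy class of $u$.

\begin{corollary}\label{cor:detect}
If $\kappa(u)=\kappa(u')$, then $\psi_Nu=\theta\,\psi_Nu'$ for some $N\ge1$ and some $\theta$ isotopic to $1$.
\end{corollary}

\begin{proof}
The two matrices differ by an elementary matrix in some $\SL_m$, so they are homotopic there. Apply $\rho$, and then (F2).
\end{proof}

\begin{lemma}\label{lem:k1}
A class in $K_1(\SL_m\times W_n)$ is determined by its restrictions to the two axes. On the classes in $K_1(W_n)$ that vanish at the base point, $\psi_k^*$ is multiplication by $k$.
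\end{lemma}

\begin{proof}
For regular $X$, localization gives an exact sequence
\[0\to K_1(X)\to K_1(X\times W_n)\to K_0(X)\to0.\]
The last term is $K_0$ of $X\times\AA^n$ with support in $X\times0$, and $\psi_k^*$ acts on it by $k$. It remains to note that $K_0(\SL_m)=K_0(\Lambda)=\ZZ$, because $\SL_m$ is a retract of the open subscheme $\GL_m$ of affine space.
\end{proof}

\subsection{Patching}

\begin{theorem}\label{thm:patch}
Let $A$ be a Noetherian $\Lambda$-algebra. Let $f\in A^n$ and $\eps\in A$ satisfy $\eps(1-\eps)\in(f)$. Assume that $f$ is a regular sequence along $P=V(f,\eps)$, and that $[\OO_P]\in K_0(A)$ is torsion. Let $\mathfrak a$ be an ideal containing $\eps$ such that $SK_1(A/\mathfrak a)$ is torsion. Then there is $s\in A^n$ such that $V(s)=P$ as sets and $s\equiv\Phi(f)\bmod\mathfrak a$, for some finite morphism $\Phi\colon\AA^n_\Lambda\to\AA^n_\Lambda$.
\end{theorem}

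Theorem \ref{thm:stci} is the case $\mathfrak a=A$. Indeed, if $f$ lifts a basis of $I/I^2$, then Nakayama's lemma gives $\eps\in I$ with $(1-\eps)I\subset(f)$.

\begin{proof}
Put $A_0=A_\eps$, $A_1=A_{1-\eps}$ and $A_{01}=A_{\eps(1-\eps)}$. An equation $\sum f_ig_i=\eps(1-\eps)$ gives a point $x\in Q_{2n-1}(A_{01})$ over $f$. It also gives a map from $\Spec A$ to the smooth quadric $Q_{2n}$ defined by the same equation.

\emph{Step 1: a stable factorization.} In $Q_{2n}$, the locus $f=0$ consists of two affine spaces $Z$ and $Z'$, on which $\eps$ is $0$ and $1$ respectively. Its complement is an affine bundle over $W_n\times\AA^1$, and so has $K_0=\ZZ$. The Koszul complex gives $[\OO_Z]+[\OO_{Z'}]=0$. Hence the classes of rank zero in $K_0(Q_{2n})$ are multiples of $[\OO_Z]$, which pulls back to $[\OO_P]$. By naturality of the Mayer--Vietoris sequence
\[K_1(A_0)\oplus K_1(A_1)\to K_1(A_{01})\to K_0(A),\]
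the image of $[\beta(x)]$ in $K_0(A)$ is torsion. Thus $k[\beta(x)]=a_0-a_1$ for some $k\ge1$ and $a_j\in SK_1(A_j)$. Passing to a multiple, we may assume that $a_1$ vanishes over $A_1/\mathfrak aA_1=A/\mathfrak a$.

Lift $\psi_k$ to an endomorphism of $Q_{2n-1}$, and replace $x$ by its image. Now $x$ lies over $\psi_kf$, and $[\beta(x)]=a_0-a_1$ by Lemma \ref{lem:k1}. Represent $a_j$ by $\alpha_j\in\SL_m(A_j)$, with $m$ large. Since elementary matrices lift, we can take $\alpha_1\equiv1\bmod\mathfrak a$. Then $\alpha_0=\eta\alpha_1\beta(x)$ with $\eta$ elementary. Split $\eta$ by (F5) and absorb the factors into the $\alpha_j$. We obtain
\begin{equation}\label{eq:factor}
\alpha_0=\alpha_1\beta(x),\qquad\alpha_1\equiv1\bmod\mathfrak a.
\end{equation}

\emph{Step 2: a universal identity.} Take $\rho$ and $N$ from Proposition \ref{prop:retract}. Lift $\rho$ to $Q_{2n-1}$ and compose with $\beta$. This gives $\gamma\colon\SL_m\to\SL_n$ with $\gamma(\alpha)e_1=\psi_d\rho(\alpha)$. Define two morphisms $\SL_m\times Q_{2n-1}\to W_n$ by
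\[u(\alpha,y)=\psi_d\,\rho(\alpha\beta(y)),\qquad u'(\alpha,y)=\gamma(\alpha)\,\psi_{d^2N}(y).\]
They agree when $y$ is the base point. For $\alpha=1$, both are homotopic to $\psi_{d^2N}$, since $\gamma(1)\in\SL_n(\Lambda)$ is elementary. So $\kappa(u)=\kappa(u')$ by Lemma \ref{lem:k1}. Corollary \ref{cor:detect} gives $\psi_{N'}u=\theta\,\psi_{N'}u'$, with $\theta$ isotopic to $1$.

\emph{Step 3: gluing.} Evaluate this identity at the $A_{01}$-point $(\alpha_1,x)$, and split $\theta=\theta_0^{-1}\theta_1$ by (F5). Using \eqref{eq:factor}, we get
\[\theta_0\,\psi_{N'd}\,\rho(\alpha_0)=\theta_1\,\psi_{N'}\bigl(\gamma(\alpha_1)\,\psi_{d^2Nk}f\bigr).\]
The left side is a unimodular vector over $A_0$. The right side is a vector over $A_1$ with zero set $P$. They glue to the required $s\in A^n$, with $\Phi=\psi_{N'}\circ\gamma(1)\circ\psi_{d^2Nk}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

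\subsection{Preliminary reductions}\label{sec:reduce}
Let $E$ be a $G$-torsor. If $E$ has a compactification, then Bertini's theorem in the closed fibers cuts out a subscheme of $E$ that is a finite \'etale cover of $\Spec R$ \cite[\S6.2]{ces}. So $E$ is isotrivial.

Conversely, let $E$ be isotrivial. Compactifications are stable under base change. By a limit argument, we may assume that $R$ is a semilocalization of a finitely generated $\ZZ$-algebra, and that $S=\Spec R$ is connected.

Put $T=G/G_{\mathrm{der}}$, $H=G_{\mathrm{ad}}$ and $m=\dim H$. The central isogeny $G\to T\times H$ gives a finite map $E\to E_T\times E_H$ to the product of the induced torsors. By restriction and corestriction, the class of $E_T$ is killed by some $k\ge1$. Pushing out along the $k$th power map gives a finite map $E_T\to T$.

Next we construct a finite map $E_H\to\AA^m_S$. By \cite[Theorem 1.1]{li} or \cite[Theorem 1.3]{nath}, $H$ has a smooth equivariant compactification $\ol H$ whose geometric fibers are the wonderful compactifications. \'Etale locally on $S$, its boundary is a union of smooth divisors $D_\alpha$ indexed by the simple roots. Write the sum of the positive roots as $\sum n_\alpha\alpha$, and put $D=\sum n_\alpha D_\alpha$. This divisor is invariant under diagram automorphisms, so it is defined over $S$. It is $H$-stable, and it is ample because its weight is regular dominant \cite[\S6.1]{bk}.

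We may therefore twist $(\ol H,D)$ by $E_H$. This exhibits $E_H$ as the complement of an ample relative Cartier divisor $D'$ in a projective $S$-scheme. Prime avoidance in the closed fibers gives $m$ sections of some $\OO(jD')$ with no common zero on $D'$. They define the required finite map.

Altogether, $E$ is finite over $T\times\AA^m$. By Lemma \ref{lem:finite}, it suffices to compactify $T\times\AA^m$. In case (a) we have $m\ge1$, and Corollary \ref{cor:cylinder} finishes the proof. In case (b) we compactify $T$ itself.

\subsection{The class of the identity section}

\begin{proposition}\label{prop:torsion}
Let $T$ be a torus of rank $n\ge1$ over a Noetherian affine scheme $S$ of finite dimension, with identity section $e$. Then $[\OO_e]\in K_0(T)$ is torsion.
\end{proposition}

\begin{proof}
Write $K_\QQ$ for rationalized nonconnective $K$-theory. Let $\mathcal B\simeq B\GL_n(\ZZ)$ be the groupoid of lattices $M$ of rank $n$. The trivial module $\ZZ$ is a perfect complex over $\ZZ[M]$, naturally in $M$. It defines a class
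\[\chi\in\pi_0\lim_{M\in\mathcal B}K_\QQ(\ZZ[M]).\]

Rational $K$-theory satisfies \'etale descent \cite[\S11]{tt}. Hence $K_\QQ(T)=\lim K_\QQ(T_{S'})$, where $S'$ runs over the connected affine \'etale $S$-schemes that split $T$. The character lattice $M(S')$ defines a functor to $\mathcal B$. Derived base change along $\ZZ[M(S')]\to\OO(T_{S'})$ is natural in $S'$ and carries $\ZZ$ to $\OO_e$. So the induced map of limits carries $\chi$ to $[\OO_e]$, and it suffices to prove that $\chi=0$.

Let $p\colon\mathcal T\to B\GL_n(\ZZ)$ be the smooth bundle of compact tori with fibers $F=M_\RR/M$. There are natural maps of spectra
\[\Sigma^\infty_+F\to A(F)\to K_\QQ(\ZZ[M]),\]
where $A(F)$ is Waldhausen's $K$-theory of $F$. The first is the unit map. The second is linearization, which takes chains on the universal cover. The chains on $M_\RR$ are naturally quasi-isomorphic to $\ZZ$, so $\chi$ is the image of the parametrized $A$-theory Euler characteristic of $p$.

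The smooth index theorem of Dwyer--Weiss--Williams \cite[Theorem 8.5]{dww} states that, for any bundle of compact smooth manifolds, this characteristic is the image under the unit map of the Becker--Gottlieb section of the spectra $\Sigma^\infty_+F$. Rationalize these spectra. Fiberwise Poincar\'e duality then identifies the homotopy classes of sections with $H^n(\mathcal T,\QQ\otimes\det M)$. It identifies the Becker--Gottlieb section with the Euler class of the vertical tangent bundle.

That bundle is the pullback of the flat bundle $M_\RR$ on $B\GL_n(\ZZ)$. The rational Euler class of $M_\RR$ vanishes on $B\SL_n(\ZZ)$ by Sullivan's theorem \cite{sullivan}, and hence on $B\GL_n(\ZZ)$ by transfer. So $\chi=0$.
\end{proof}

\subsection{End of the proof}
Return to the setting of \S\ref{sec:reduce} and assume (b), so that $R$ is a $\Lambda$-algebra. Let $T=\Spec A$ have rank $n$. If $n\le1$, then $T$ is isotrivial and Theorem \ref{thm:nath} applies. So let $n\ge2$.

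Take $f$, $\eps$ and $P$ from Lemma \ref{lem:equations}. By Proposition \ref{prop:torsion}, $[\OO_P]$ is torsion. The group $SK_1$ of a Laurent polynomial ring over a field vanishes, so $SK_1(A/JA)$ is torsion by transfer. Theorem \ref{thm:patch} with $\mathfrak a=JA$ now gives $s\colon T\to\AA^n_S$ that has zero set $e$ and is finite over each point of $V(J)$. By Proposition \ref{prop:criterion}, $T$ has a compactification. \qed

\section{A torus admitting no compactification}

We prove Theorem \ref{thm:counter}. Let $k$ be an algebraically closed field, and let $\sigma\in\GL_2(\ZZ)$ have infinite order. Let $U$ be $\Gm^2$ or $\Gm^2\times\SL_2$ over $k$, with $\sigma$ acting on $\Gm^2$.

The automorphism $\sigma$ extends to no normal compactification of $U$. Otherwise some positive power of $\sigma$ would fix every boundary divisor. It would then fix the divisor of every character, and hence every character.

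We also need a case of the theorem of Matsusaka--Mumford \cite{mm}.

\begin{lemma}\label{lem:unique}
Let $O$ be the local ring of a smooth $k$-curve at a closed point. Let $X_1$ and $X_2$ be normal compactifications of $U_O$, equipped with ample line bundles. If the identity of $U$ extends to an isomorphism of the polarized generic fibers, then it extends to an isomorphism $X_1\cong X_2$.
\end{lemma}

\begin{proof}
The union of $U_O$ and the generic fiber is an open subscheme of both $X_j$, with complement of codimension at least two. Its special fiber is a principal prime divisor, so the two line bundles are isomorphic on it. By normality, their section rings agree.
\end{proof}

The normalization of the reduction of a compactification of $U_O$ is again a compactification, by $(*)$. This operation does not change the normalization of the reduced special fiber.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
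Let $S$ be obtained by gluing two copies $S_1,S_2$ of $\Spec k[x,y]/(xy)$ away from the origin. Glue the schemes $U\times S_j$ by the identity over the punctured $x$-axis, and by $\sigma$ over the punctured $y$-axis. The result is a torus $T$, or $T\times\SL_2$.

Suppose that it has a compactification, and fix a relatively ample line bundle. Let $Y_j$ be the normalization of the reduced fiber over the origin of $S_j$. The local ring of either axis at the origin maps to $S$ in two ways, which agree at the generic point. Apply Lemma \ref{lem:unique} to the two normalized pullbacks. The $x$-axis gives an isomorphism $Y_1\cong Y_2$ extending the identity of $U$. The $y$-axis gives one extending $\sigma$. So $\sigma$ extends to $Y_1$, a contradiction.
\end{proof}

\begin{example}\label{ex:node}
Let $S$ be the nodal curve obtained from $\AA^1_k$ by identifying $0$ and $1$. Let $T$ be obtained from $\Gm^2\times\AA^1$ by gluing the fiber at $0$ to the fiber at $1$ via $\sigma$. Over the local ring of the node, $T$ has a compactification by Theorem \ref{thm:main}.

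It has no equivariant one. The normalized generic fiber of such a compactification would be a projective toric variety $X_\Sigma$. By Lemma \ref{lem:unique}, the normalized pullback to each branch would be the constant family with fiber $X_\Sigma$. So $\sigma$ would extend to $X_\Sigma$.

For $\sigma(x,y)=(x,x^2y)$, a compactification can be written down. By Whitehead's lemma there is $g(t)\in\SL_2(k[x^{\pm1},t])$ with $g(0)=1$ and $g(1)=\operatorname{diag}(x^{-1},x)$. Let it act on $y$ by M\"obius transformations. Then $(x,y,t)\mapsto(x,g(t)y,t)$ respects the gluing, and embeds $T$ as a fiberwise dense open subscheme of $\PP^1\times\PP^1\times S$.
\end{example}

\begin{thebibliography}{DHKY21}

\bibitem[AFH22]{afh} A. Asok, J. Fasel and M. J. Hopkins, \emph{Localization and nilpotent spaces in $\AA^1$-homotopy theory}, Compos. Math. 158 (2022).

\bibitem[AHW17]{ahw1} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability results in $\AA^1$-homotopy theory I}, Duke Math. J. 166 (2017).

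\bibitem[AHW18]{ahw2} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability results in $\AA^1$-homotopy theory II}, Geom. Topol. 22 (2018).

\bibitem[BK05]{bk} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[BLR90]{blr} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bor78]{bor} M. Boraty\'nski, \emph{A note on set-theoretic complete intersection ideals}, J. Algebra 54 (1978).

\bibitem[BS26]{bs} M. Bruneaux and F. Scavia, \emph{Comb smoothing and local triviality of homogeneous spaces over a relative curve}, arXiv:2607.02014.

\bibitem[\v{C}es22]{ces} K. \v{C}esnavi\v{c}ius, \emph{Problems about torsors over regular rings}, Acta Math. Vietnam. 47 (2022).

\bibitem[CP16]{cp} F. Charles and B. Poonen, \emph{Bertini irreducibility theorems over finite fields}, J. Amer. Math. Soc. 29 (2016).

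\bibitem[DHKY21]{dhky} N. Deshmukh, A. Hogadi, G. Kulkarni and S. Yadav, \emph{Nisnevich local good compactifications}, arXiv:2105.05928.

\bibitem[DWW03]{dww} W. Dwyer, M. Weiss and B. Williams, \emph{A parametrized index theorem for the algebraic $K$-theory Euler class}, Acta Math. 190 (2003).

\bibitem[EGA]{ega} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique}, Publ. Math. IH\'ES (1960--67).

\bibitem[Fuj83]{fujita} T. Fujita, \emph{Semipositive line bundles}, J. Fac. Sci. Univ. Tokyo 30 (1983).

\bibitem[GLL15]{gll} O. Gabber, Q. Liu and D. Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. 164 (2015).

\bibitem[Hoy14]{hoyois} M. Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).

\bibitem[Kai15]{kai} W. Kai, \emph{A moving lemma for algebraic cycles with modulus and contravariance}, arXiv:1507.07619.

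\bibitem[Lev06]{levine} M. Levine, \emph{Chow's moving lemma and the homotopy coniveau tower}, $K$-Theory 37 (2006).

\bibitem[Li23]{li} S. Li, \emph{An equivariant compactification for adjoint reductive group schemes}, arXiv:2308.01715.

\bibitem[MK77]{mk} N. Mohan Kumar, \emph{Complete intersections}, J. Math. Kyoto Univ. 17 (1977).

\bibitem[MM64]{mm} T. Matsusaka and D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).

\bibitem[Mor12]{morel} F. Morel, \emph{$\AA^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem[MV99]{mv} F. Morel and V. Voevodsky, \emph{$\AA^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem[Nat26]{nath} A. Nath, \emph{Compactification of reductive group schemes}, arXiv:2601.22462.

\bibitem[PS22]{ps} B. Poonen and K. Slavov, \emph{The exceptional locus in the Bertini irreducibility theorem for a morphism}, Int. Math. Res. Not. (2022).

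\bibitem[Qui76]{quillen} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976).

\bibitem[SGA3]{sga3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[Sul75]{sullivan} D. Sullivan, \emph{La classe d'Euler r\'eelle d'un fibr\'e vectoriel \`a groupe structural $\SL_n(\ZZ)$ est nulle}, C. R. Acad. Sci. Paris 281 (1975).

\bibitem[Sus77]{suslin} A. A. Suslin, \emph{On stably free modules}, Mat. Sb. 102 (1977).

\bibitem[TT90]{tt} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

\end{thebibliography}
\end{document}
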